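\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{{\vec G}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Thresholds and intermediate growth rates for covering the copies of a directed acyclic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a directed acyclic graph (dag) with $h$ vertices, $m$ edges and fractional arboricity $a(H)$, and assume that $H$ is not a rooted star. Let $\tau$ be the least number of acyclic subgraphs of the random digraph $\G(n,p)$ that together cover all its $H$-copies. Yuster proved that $\tau=\Theta(\log n)$ for $p=n^{-1/a^*}$ with $a^*>a(H)$, and asked whether every such $H$ has an exponent at which $\tau$ jumps from at most $1$ to $\Theta(\log n)$. We prove the following, all statements about $\tau$ holding asymptotically almost surely.
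\begin{itemize}
\item The answer is negative, even if ``at most $1$'' is relaxed to ``bounded''. There are dags with $\tau=\Theta(\sqrt{\log n})$ on an interval of exponents, and the same holds for every iterated logarithm.
\item For every $H$, the threshold exponent for $\tau\le 1$ is $-1/b(H)$, where $b(H)$ is the infimum of the maximal densities of the digraphs in which the $H$-copies form a directed cycle. This corrects the published assertion that the exponent is $-1/a(H)$ for all totally balanced $H$, which fails for the transitive triangle.
\item If $H$ is strictly totally balanced, then $\tau=\Theta(\log(2+np^{a(H)}))$ for every $p$, provided that an $H$-copy exists. The lower bound holds for all $H$.
\item When $np^{a(H)}$ is large, any $\frac1{4h}\log(np^{a(H)})$ acyclic subgraphs leave an $H$-copy of which each contains at most $(m+h-1)/2$ edges. This improves the bound $m/2+O(m^{4/5}h^{1/5})$ and is attained for every $h$.
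\end{itemize}
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops or parallel edges, but may have pairs of opposite edges. A {\em dag} is a digraph without directed cycles. We write $D_n$ for the complete digraph and $T_n$ for the transitive tournament on $n$ vertices. A permutation of the vertices of a digraph $G$, viewed as a linear order, {\em covers} an edge $(u,v)$ if $u$ precedes $v$. It covers a subgraph if it covers all edges of that subgraph. Given a dag $H$, let $\tau(H,G)$ be the least number of permutations such that every $H$-copy of $G$ is covered by one of them. Equivalently, it is the least number of acyclic subgraphs of $G$ such that every $H$-copy lies in one of them. Throughout, $H$ has $h$ vertices, $m\ge 2$ edges and no isolated vertices, and logarithms are binary.

For the complete digraph this is a classical problem. Spencer \cite{spencer} proved that
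\begin{equation}\label{e:sca}
\tau(H,D_n)\le \tau(T_h,D_n)=O(\log n)\;,
\end{equation}
and the constants were studied in \cite{furedi,radhakrishnan,tarui}. If $H$ is a {\em rooted star}, that is, a star whose center is a source or a sink, then $\tau(H,D_n)=\Theta(\log\log n)$ \cite{spencer}. Yuster \cite{yuster} showed that the order is $\log n$ for all other dags, and went on to study the random digraph $\G(n,p)$, in which each ordered pair of vertices is an edge independently with probability $p$. Here {\em almost surely} means with probability tending to $1$ as $n\to\infty$.

For vertex sets $S,A,B$ of a digraph, let $e(S)$ be the number of edges inside $S$ and let $e(A,B)$ be the number of edges from $A$ to $B$.

\begin{definition}
The {\em maximal density} of a digraph is $\rho=\max_{|S|\ge1} e(S)/|S|$, and its {\em fractional arboricity} is $a=\max_{|S|\ge2} e(S)/(|S|-1)$. The dag $H$ is {\em totally balanced} if $S=V(H)$ attains the maximum defining $a(H)$, and {\em strictly totally balanced} if no other set does.
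\end{definition}

For example, acyclic orientations of cliques and cycles are strictly totally balanced. Recall that a fixed digraph $D$ is almost surely present in $\G(n,n^{-1/a^*})$ if $a^*>\rho(D)$, and almost surely absent if $a^*<\rho(D)$. The usual first and second moment proof for graphs \cite[Chapter 3]{JLR} applies unchanged.

Let $H$ not be a rooted star and let $G\sim\G(n,n^{-1/a^*})$. Theorem 1.4 of \cite{yuster}\footnote{We use the numbering of the arXiv version.} shows that almost surely $\tau(H,G)=\Theta(\log n)$ if $a^*>a(H)$. Theorem 1.5 there asserts that almost surely $\tau(H,G)\le1$ if $H$ is totally balanced and $a^*<a(H)$. Problem 5.2 there asks whether every $H$ has a {\em threshold exponent} separating these two behaviors, and what it is.

The second assertion needs to be corrected. The digraph with edges $(x,y),(x,z),(y,z),(z,y)$ contains two copies of $T_3$ that no single permutation covers. Its maximal density is $4/3$, whereas $a(T_3)=3/2$. Hence almost surely $\tau(T_3,G)\ge2$ for $4/3<a^*<3/2$. Opposite edges are not the cause: for the $4$-cycle with edges $(x,u),(u,y),(y,s),(x,s)$, adding a path $y,u',x$ creates a second copy and a directed cycle, at maximal density $6/5<4/3$.\footnote{In the proof of \cite[Lemma 2.2]{yuster}, the copy $H_{r+1}$ meets the earlier copies in $h-h_{r+1}+1$ vertices, while the edge count assumes $h-h_{r+1}$.}

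Our first result gives the threshold for a single permutation, with no assumption on $H$. For a digraph $D$, let $D_H$ be the union of its $H$-copies. Then $\tau(H,D)\le1$ if and only if $D_H$ is acyclic.

\begin{definition}
A digraph $D$ is an {\em $H$-obstruction} if $D_H$ contains a directed cycle. Let $b(H)$ be the infimum of $\rho(D)$ over all $H$-obstructions $D$.
\end{definition}

\begin{theorem}\label{t:one}
Let $H$ be any dag and let $G\sim\G(n,n^{-1/a^*})$. Almost surely $\tau(H,G)\le1$ if $0<a^*<b(H)$, and almost surely $\tau(H,G)\ge2$ if $a^*>b(H)$. Moreover:
\begin{enumerate}
\item[(i)] $b(H)$ can be computed to any prescribed precision;
\item[(ii)] $b(H)\le a(H)$, with strict inequality if $H$ is connected and not totally balanced;
\item[(iii)] $b(T_h)=\frac{h-1}2+\frac1h$ for all $h\ge3$.
\end{enumerate}
\end{theorem}

For totally balanced dags, $-1/a(H)$ is still the exponent at which $\tau$ stops being bounded. Our second result shows this and describes the transition for arbitrary $p$.

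\begin{theorem}\label{t:range}
Let $H$ be a dag that is not a rooted star, let $p=p(n)$, $d=np^{a(H)}$ and $G\sim\G(n,p)$. The following hold almost surely.
\begin{enumerate}
\item[(i)] If $d\ge d_0(H)$, then $\tau(H,G)>\frac1{4h}\log d$.
\item[(ii)] If $H$ is totally balanced, then $\tau(H,G)=O(\log(d+\log n))$. If also $d\le n^{-\varepsilon}$ for a fixed $\varepsilon>0$, then $\tau(H,G)=O_\varepsilon(1)$.
\item[(iii)] If $H$ is strictly totally balanced, then $\tau(H,G)=\Theta(\log(d+2))$, unless $G$ has no $H$-copy.
\end{enumerate}
\end{theorem}

Strictness cannot be dropped from (iii); see Section \ref{s:final}. The closest earlier estimate for general $p$ that we know of is a lower bound of $\log(np)-\log\log(np)-O(1)$ for the separation dimension of a random graph \cite{BCGMR}.

By Theorems \ref{t:one} and \ref{t:range}, no $T_h$ with $h\ge3$ has a threshold exponent in the sense of \cite{yuster}. The natural amendment of the problem is to ask for a jump from $O(1)$ to $\Theta(\log n)$, which all totally balanced dags other than rooted stars do have. Our third result shows that this fails as well, in infinitely many different ways. Write $\log^{(r)}$ for the $r$-fold iterated logarithm.

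\begin{theorem}\label{t:rates}
Let $\psi(n)$ be either $\sqrt{\log n}$ or $\log^{(r)}n$ for some $r\ge2$. There are a connected dag $H$, not a rooted star, and a nonempty open interval $I$ such that for every $a^*\in I$, almost surely $G\sim\G(n,n^{-1/a^*})$ has $\tau(H,G)=\Theta(\psi(n))$.
\end{theorem}

We deduce this from Theorem \ref{t:universal}, which embeds a general class of ordering problems for tuples into the covering problem. The rate $\sqrt{\log n}$ was discovered, for partially shattering families of permutations, by Gir\~ao, Michel and Tamitegama \cite{GMT}, and our example with this rate adapts their ideas.

Finally, Theorem 1.6 of \cite{yuster} shows that for $a^*>a(H)$ and small $c>0$, any $c\log n$ permutations leave an $H$-copy of which each covers at most $s(H)=m/2+O(m^{4/5}h^{1/5})$ edges. Here $s(H)$ is the {\em skewness} of $H$. We replace it by a parameter $\hat s(H)$, which is never larger and is sometimes smaller.

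\begin{theorem}\label{t:partial}
Let $H$ be a dag that is not a rooted star. There are an integer
$$
\hat s(H)\le\min\left\{s(H),\ m-1,\ \frac{m+h-1}2\right\}
$$
and a constant $d_0(H)$ such that if $d=np^{a(H)}\ge d_0(H)$, then almost surely $G\sim\G(n,p)$ has the following property. For any set $X$ of at most $\frac1{4h}\log d$ permutations, some $H$-copy has at most $\hat s(H)$ of its edges covered by each member of $X$.
\end{theorem}

The bound $\lfloor(m+h-1)/2\rfloor$ is attained for every $h\ge3$. Indeed, join two leaves of a rooted star on $h$ vertices, so that $m=h$. Then $O(\log\log n)$ permutations suffice to cover $h-1$ edges of every copy.

Section \ref{s:one} proves Theorem \ref{t:one}. Section \ref{s:skew} defines and estimates $\hat s(H)$. Theorems \ref{t:partial}, \ref{t:range} and \ref{t:rates} are proved in Sections \ref{s:partial}, \ref{s:range} and \ref{s:rates}, respectively. Section \ref{s:final} discusses what remains open.

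\section{Proof of Theorem \ref{t:one}}\label{s:one}

The definition of $b(H)$ controls directed cycles of bounded length in $G_H$, so the difficulty lies with long cycles. We show that a sparse digraph with a long path in $D_H$ can be turned into an obstruction that is almost as sparse. The proof uses closures and amalgamation of the kind introduced by Shelah and Spencer \cite{SS} and Hrushovski \cite{hrushovski}.

\begin{lemma}\label{l:glue}
For all $0<x<y$ there is an integer $\ell=\ell(x,y)$, computable for rational $x,y$, with the following property. If $\rho(D)\le x$ and $D_H$ contains a directed path with $\ell$ edges, then there is an $H$-obstruction $D'$ with $\rho(D')\le y$ and $|V(D')|\le2|V(D)|$.
\end{lemma}

\begin{proof}
For $S\subseteq V(D)$ put $\delta(S)=|S|-e(S)/y$. This function is submodular, and $\delta(S)\ge(1-x/y)|S|$. For each vertex $v$, let $K(v)$ minimize $\delta$ among the sets containing $v$. Since $\delta(K(v))\le1$, we have $|K(v)|\le y/(y-x)$. By submodularity and minimality, every $S$ satisfies
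\begin{equation}\label{e:closed}
\delta(S)-\delta(S\cap K(v))\ge\delta(S\cup K(v))-\delta(K(v))\ge0\;.
\end{equation}

List each $K(v)$ as a sequence beginning with $v$, and let $v_0,\ldots,v_\ell$ be the given path. Color a pair $i<j$ by the two labeled digraphs induced on the sequences $K(v_i)$ and $K(v_j)$, together with the set of pairs $(s,s')$ for which entry $s$ of $K(v_i)$ equals entry $s'$ of $K(v_j)$. The number of colors is bounded in terms of $x$ and $y$. By Ramsey's theorem we can choose $\ell$ so that there is a monochromatic triple $i<j<k$.

Put $K=K(v_i)$, $K'=K(v_j)$ and $J=K\cap K'$. The position-preserving map $\phi:K\to K'$ is an isomorphism with $\phi(v_i)=v_j$. It also fixes $J$ pointwise. Indeed, if entry $s$ of $K$ equals entry $s'$ of $K'$, then entry $s'$ of $K(v_k)$ equals both entry $s$ of $K$ and entry $s$ of $K'$, which forces $s=s'$. Thus $\phi$ extends to an involution of $K\cup K'$.

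Take two copies $D^1,D^2$ of $D$. For each $z\in K\cup K'$, identify $z$ in $D^1$ with $\phi(z)$ in $D^2$, and merge repeated edges. Both copies embed in the resulting digraph $D'$. The two copies of the path $v_i,\ldots,v_j$ form a closed directed walk in $D'_H$, so $D'$ is an obstruction.

The vertex set of $D'$ is partitioned into $J$ and the two copies of $V(D)\setminus K$. An edge of one copy that lies inside $K$ but not inside $J$ is also an edge of the other copy, where it lies inside $K'$ and not inside $K$. So every edge of $D'$ either belongs to $D[J]$ or is an edge of one of the copies that does not lie inside that copy's $K$. Consequently, if $S\subseteq V(D')$ has traces $S_1,S_2\subseteq V(D)$ in the two copies, then
$$
|S|-\frac{e_{D'}(S)}y\ \ge\ \delta(S_1\cap J)+\sum_{s=1}^2\big(\delta(S_s)-\delta(S_s\cap K)\big)\ \ge\ 0
$$
by \eqref{e:closed}. Hence $\rho(D')\le y$.
\end{proof}

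\begin{lemma}\label{l:ba}
We have $b(H)\le a(H)$, with strict inequality if $H$ is connected and not totally balanced.
\end{lemma}

\begin{proof}
Put $a=a(H)$ and call $S\subseteq V(H)$ {\em tight} if $e(S)=a(|S|-1)$. Fix an edge $(u,v)$, and glue two copies of $H$ by identifying $u$ in each copy with $v$ in the other. The result $D$ is an obstruction. A nonempty set $S$ inside one copy has $e(S)<a|S|$, unless it also meets the other copy. If both traces $S_1,S_2$ of $S$ are nonempty, then
$$
e_D(S)\le a(|S_1|+|S_2|-2)\le a|S|\;,
$$
and equality requires $S_1$ to be a tight set containing $u$ and $v$. Thus $\rho(D)\le a$, and $\rho(D)<a$ if the edge $(u,v)$ lies in no tight set.

Two intersecting tight sets have a tight union, because $e(A\cup B)\ge e(A)+e(B)-e(A\cap B)$. So if $H$ is connected and each edge lies in a tight set, then $V(H)$ is tight and $H$ is totally balanced.
\end{proof}

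\begin{lemma}\label{l:tour}
For $h\ge3$ we have $b(T_h)=\lambda$, where $\lambda=\frac{h-1}2+\frac1h$.
\end{lemma}

\begin{proof}
Adding to $T_h$ the reverse of an edge between two consecutive vertices gives an obstruction of maximal density $\lambda$.

Conversely, take any obstruction. Let $H_1,H_2,\ldots$ be $T_h$-copies containing the successive edges of a directed cycle, and put $F_i=H_1\cup\cdots\cup H_i$. The quantity $|E(F_i)|-\lambda|V(F_i)|$ equals $-1$ for $i=1$. If $H_i$ shares $j\ge1$ vertices and $\binom j2-z$ edges with $F_{i-1}$, then this quantity increases by
$$
z+(h-j)\left(\frac j2-\frac1h\right)\ge z\ge 0\;.
$$
Consider the first $i$ for which $F_i$ has a directed cycle. By transitivity, we can replace each maximal subpath of this cycle consisting of edges of $H_i$ by a single edge of $H_i$, whose ends lie in $F_{i-1}$. If $z=0$, this produces a directed cycle in $F_{i-1}$, which is impossible. So $z\ge1$ at this step, and $|E(F_i)|\ge\lambda|V(F_i)|$.
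\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:one}]
If $a^*>b(H)$, then some obstruction has maximal density less than $a^*$, and $G$ almost surely contains it.

Now let $0<x<y$ and $\ell=\ell(x,y)$. Let $D$ be an obstruction all of whose subgraphs on at most $h\ell$ vertices have maximal density at most $x$. In $D_H$ there is a directed cycle with at most $\ell$ edges or a directed path with $\ell$ edges. Take the union of at most $\ell$ copies of $H$ containing these edges. Directly in the first case, and by Lemma \ref{l:glue} in the second, we obtain an obstruction with at most $2h\ell$ vertices and maximal density at most $y$.

If $a^*<b(H)$, take $x=a^*$ and $a^*<y<b(H)$. Almost surely every subgraph of $G$ on at most $h\ell$ vertices has maximal density at most $a^*$. By the preceding paragraph, such a $G$ is not an obstruction, so $\tau(H,G)\le1$.

For rational $x<y$, the same paragraph shows that inspecting all digraphs on at most $2h\ell$ vertices certifies either $b(H)\le y$ or $b(H)\ge x$. This proves (i). Parts (ii) and (iii) are Lemmas \ref{l:ba} and \ref{l:tour}.
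\end{proof}

\section{Nested skewness}\label{s:skew}

We recall the definition of skewness from \cite{yuster}. For a vertex coloring $C$ of $H$, let $s_H(C)$ be the largest number of edges covered by a permutation in which each color class is an interval. Then $s(H)=\min_C s_H(C)$. Our parameter uses a hierarchy of partitions in place of a single one. In this section, dags may have isolated vertices.

\begin{definition}[Nested skewness]
If the dag $H$ has one vertex, let $\hat s(H)=0$. Otherwise let
$$
\hat s(H)=\min\Big\{\hat s(H[A])+\hat s(H[B])+\max\{e(A,B),e(B,A)\}\Big\}\;,
$$
where the minimum is over the partitions of $V(H)$ into two nonempty sets $A,B$.
\end{definition}

The following lemma uses a greedy ordering familiar from the theory of zero-sum sequences \cite{lambert}.

\begin{lemma}\label{l:cut}
Every dag with $h\ge2$ vertices has a vertex partition into nonempty sets $A,B$ with $|e(A,B)-e(B,A)|\le1$.
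\end{lemma}

\begin{proof}
Let $x_v$ be the outdegree of $v$ minus its indegree. Then $|x_v|\le h-1$ and $\sum_v x_v=0$. Order the vertices as $v_1,\ldots,v_h$, each time choosing an unused vertex with $x_v\ge0$ if the sum so far is at most $0$, and one with $x_v<0$ otherwise. Such a vertex exists since the total is $0$.

The $h$ partial sums $\sigma_0=0,\sigma_1,\ldots,\sigma_{h-1}$ lie in $\{2-h,\ldots,h-1\}$, which is a union of $h-1$ pairs of consecutive integers. Hence $|\sigma_j-\sigma_i|\le1$ for some $0\le i<j\le h-1$. The set $A=\{v_{i+1},\ldots,v_j\}$ and its complement $B$ are nonempty, and $e(A,B)-e(B,A)=\sigma_j-\sigma_i$.
\end{proof}

\begin{lemma}\label{l:skew}
Every dag satisfies $\hat s(H)\le s(H)$ and $\hat s(H)\le(m+h-1)/2$. If $H$ has no isolated vertices, has at least two edges and is not a rooted star, then $\hat s(H)\le m-1$.
\end{lemma}

\begin{proof}
We show $\hat s(H)\le s_H(C)$ by induction on $h$. Let $A$ be a color class of $C$ if there are at least two, and a single vertex otherwise. Let $B$ be the complement of $A$. Concatenate optimal permutations for the restrictions of $C$ to $A$ and to $B$, in the better of the two orders. The color classes remain intervals, and at least $\hat s(H[A])+\hat s(H[B])+\max\{e(A,B),e(B,A)\}$ edges are covered.

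The second bound also follows by induction, since the partition from Lemma \ref{l:cut} has $\max\{e(A,B),e(B,A)\}\le(e(A,B)+e(B,A)+1)/2$.

In the last case, $H$ has two disjoint edges or a directed path with two edges. Either way some partition has edges in both directions, and $\hat s(H)\le m-1$ follows.
\end{proof}

\noindent{\bf Example.} Let $H$ have the edges $(x,w),(w,y),(x,y),(y,z)$. Splitting off $w$ and then $y$ shows that $\hat s(H)\le2$. Suppose that $s_H(C)=2$ for some $C$. By reversal, every permutation in which the classes are intervals covers exactly two edges. Thus each class is independent, and between any two classes there are equally many edges in each direction. The triangle then meets three classes, which forces $m\ge6$. Hence $s(H)\ge3$. Together with Theorem \ref{t:partial}, this shows that skewness is not always the optimal parameter, answering a question from \cite[Section 5]{yuster}.

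\section{Proof of Theorem \ref{t:partial}}\label{s:partial}

We follow the plan of \cite{yuster}: find large sets on which the permutations are under control, and then find a copy across these sets. Call two disjoint sets {\em separated} by a set $X$ of permutations if in each member of $X$ one of them entirely precedes the other. The next lemma appears in \cite{yuster} and \cite{GMT}, and its recursive use appears in \cite{GMT}.

\begin{lemma}\label{l:halve}
Let $X$ be a set of $t$ permutations of a set $U$ with $|U|\ge2^{t+1}N$. Then $U$ has two $N$-subsets that are separated by $X$.
\end{lemma}

\begin{proof}
Start with two disjoint sets of size $2^tN$ and process the permutations in turn. Cut the union of the two current sets in the middle of the next permutation. One set has at least half its elements in the first part, and then the other has at least half its elements in the second part. Keep such halves.
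\end{proof}

\begin{lemma}\label{l:nested}
Let $F$ be a dag with $g$ vertices, and let $X$ be a set of $t$ permutations of a set $U$ with $|U|\ge2^{(t+1)(g-1)}N$. There are disjoint $N$-sets $V_v\subseteq U$, $v\in V(F)$, such that for every choice of $z_v\in V_v$, each member of $X$ covers at most $\hat s(F)$ of the pairs $(z_u,z_v)$ with $(u,v)\in E(F)$.
\end{lemma}

\begin{proof}
The case $g=1$ is trivial. Otherwise, let $A,B$ be a partition attaining $\hat s(F)$. Lemma \ref{l:halve} gives two separated sets of size $2^{(t+1)(g-2)}N$. Apply induction to $F[A]$ in the first and to $F[B]$ in the second. Each permutation covers either $e(A,B)$ or $e(B,A)$ of the remaining pairs.
\end{proof}

Given disjoint sets $V_v\subseteq[n]$, $v\in V(F)$, say that $(z_v)\in\prod_v V_v$ {\em spans $F$} in $G$ if $(z_u,z_v)\in E(G)$ for all $(u,v)\in E(F)$.

\begin{lemma}\label{l:janson}
Let $F$ be a dag with $g$ vertices and at least one edge, and suppose that $Np^{a(F)}\ge1$. Fix disjoint $N$-sets $V_v\subseteq[n]$ and a family $\T\subseteq\prod_vV_v$ with $|\T|\ge\varepsilon N^g$. The probability that no member of $\T$ spans $F$ in $\G(n,p)$ is at most
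$$
\exp\left(-2^{-g-1}\varepsilon^2N^2p^{a(F)}\right)\;.
$$
\end{lemma}

\begin{proof}
Janson's inequality \cite[Theorem 2.14]{JLR} bounds this probability by $\exp(-\mu^2/(2\bar\Delta))$. Here $\mu\ge\varepsilon N^gp^{|E(F)|}$ is the expected number of members that span $F$, and $\bar\Delta$ is the expected number of ordered pairs of such members, possibly equal, whose copies share an edge.

The pairs that agree exactly on a set $S\subseteq V(F)$ with $|S|\ge2$ contribute at most $N^{2g-|S|}p^{2|E(F)|-e(S)}$ to $\bar\Delta$. Since
$$
N^{|S|}p^{e(S)}\ge N\big(Np^{a(F)}\big)^{|S|-1}\ge N^2p^{a(F)}\;,
$$
we get $\bar\Delta\le2^gN^{2g}p^{2|E(F)|}/(N^2p^{a(F)})$, as required.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:partial}]
The bounds on $\hat s(H)$ are given by Lemma \ref{l:skew}. Let $N=\lceil n/\sqrt d\,\rceil$. As $d\le n$, we have $\sqrt n\le N\le2n/\sqrt d$, and also $Np^{a(H)}\ge\sqrt d$. By Lemma \ref{l:janson} with $\varepsilon=1$, the probability that there are disjoint $N$-sets $V_v$, $v\in V(H)$, such that no member of their product spans $H$ is at most
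$$
\binom nN^h\exp\left(-2^{-h-1}N\sqrt d\right)\le\exp\left(N\big(h\ln(e\sqrt d)-2^{-h-1}\sqrt d\big)\right)\le e^{-N}=o(1)\;,
$$
provided that $d_0$ is large. Assume that there are no such sets, and let $|X|=t\le\frac1{4h}\log d$. If $d_0\ge2^{4h}$, then
$$
2^{(t+1)(h-1)}N\le2^hd^{-1/4}n\le n\;.
$$
So Lemma \ref{l:nested} applies to $H$ with $U=[n]$. Some member of the product of the resulting sets spans $H$, and this is the required copy.
\end{proof}

\section{Proof of Theorem \ref{t:range}}\label{s:range}

Part (i) follows from Theorem \ref{t:partial}, since $\hat s(H)<m$. For the upper bounds, let $\Gamma$ be the graph on $[n]$ in which two vertices are adjacent if they lie in a common $H$-copy of $G$.

\begin{lemma}\label{l:color}
We have $\tau(H,G)=O(\log(\chi(\Gamma)+1))$.
\end{lemma}

\begin{proof}
Color $\Gamma$ properly with $K=\max\{h,\chi(\Gamma)\}$ colors. By \eqref{e:sca}, some $O(\log K)$ permutations of the colors display any $h$ colors in every possible order. Replace each color by its color class. The vertices of an $H$-copy have distinct colors, so one of the resulting permutations covers it.
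\end{proof}

The next lemma is a standard sunflower estimate for numbers of extensions.

\begin{lemma}\label{l:sunflower}
Let $j\in\{1,2\}$, and let $\mu$ be the maximum of $n^{h-|S|}p^{m-e(S)}$ over all $S\subset V(H)$ with $j\le|S|<h$. Suppose that the positive integer $k=k(n)$ satisfies $n^h\mu^k/k!\to0$. Then almost surely each set of $j$ vertices of $G$ lies in at most $h^jh!(h^2k)^h$ copies of $H$.
\end{lemma}

\begin{proof}
If the conclusion fails, then more than $h!(h^2k)^h$ embeddings $\phi$ of $H$ agree on some $j$ vertices of $H$. Regard each as the $h$-element set $\{(v,\phi(v)):v\in V(H)\}$. By the Erd\H{o}s--Rado lemma \cite{ER}, some $h^2k$ of them form a sunflower. That is, they all agree on a set $S$ with $j\le|S|<h$, and any two of them differ at every vertex outside $S$.

A vertex of $G$ lies in at most $h$ of the sets $\phi(V(H)\setminus S)$. Hence each of these sets meets at most $h^2$ of them, itself included, and $k$ of them are pairwise disjoint. The expected number of such configurations of $k$ embeddings is at most $2^hn^h\mu^k/k!=o(1)$.
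\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:range}]
Let $H$ be totally balanced and put $a=a(H)$. Every nonempty $S\subseteq V(H)$ satisfies
\begin{equation}\label{e:ext}
m-e(S)\ge a(h-|S|)\;.
\end{equation}
Thus in Lemma \ref{l:sunflower} with $j=1$ we have $\mu\le\max\{d,d^{h-1}\}$. In general we may take $k=\lceil e^2\mu+2h\ln n\rceil$, and if $d\le n^{-\varepsilon}$ we may take $k=\lceil(h+1)/\varepsilon\rceil$. Almost surely, the maximum degree of $\Gamma$ is then $(d+\log n)^{O(1)}$ or $O_\varepsilon(1)$, respectively. Lemma \ref{l:color} gives (ii).

Now let $H$ be strictly totally balanced. The lower bound in (iii) follows from (i), or from $\tau\ge1$ when $d<d_0$. For the upper bound we may assume by (ii) that $d\le\log n$. Inequality \eqref{e:ext} is strict for $2\le|S|<h$, and $p=(d/n)^{1/a}$. Hence in Lemma \ref{l:sunflower} with $j=2$ we have $\mu\le n^{-\eta}$ for some $\eta=\eta(H)>0$ and all large $n$. So there is a constant $L=L(H)$ such that almost surely every pair of vertices lies in at most $L$ copies.

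Let $R=\lceil e^3h^2d^{h-1}\rceil+2$. For a set $U$ of $u$ vertices, the expected number of $H$-copies with at least two vertices in $U$ is at most $h^2u^2n^{h-2}p^m=h^2u^2d^{h-1}/n$. The probability that $Ru$ such copies are pairwise edge-disjoint is therefore at most
$$
\frac{(h^2u^2d^{h-1}/n)^{Ru}}{(Ru)!}\le\left(\frac{eh^2ud^{h-1}}{Rn}\right)^{Ru}\le\left(\frac u{e^2n}\right)^{2u}\;.
$$
Summing over all $U$ gives at most $\sum_{u=1}^n(u/(e^3n))^u=o(1)$. So almost surely no set $U$ has $R|U|$ such edge-disjoint copies.

Suppose that both events hold and that $\Gamma[U]$ has at least $h^2mLR|U|$ edges for some nonempty $U$. Then at least $mLR|U|$ copies have two vertices in $U$. Each copy shares an edge with at most $mL$ copies, itself included, so $R|U|$ of them are edge-disjoint, a contradiction. Thus every subgraph of $\Gamma$ has average degree $O(R)$. It follows that $\chi(\Gamma)=O(R)$, and Lemma \ref{l:color} gives (iii).
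\end{proof}

\section{Proof of Theorem \ref{t:rates}}\label{s:rates}

\begin{definition}[Pattern]
A {\em pattern} is a dag $P$ with at least one edge whose vertex set is a subset of $[\ell]^r$, for some $\ell$ and $r$. An injection $\phi:[\ell]\to[N]$, applied coordinatewise, maps $P$ to a dag $\phi(P)$ with vertices in $[N]^r$. Let $f_P(N)$ be the least number of permutations of $[N]^r$ such that every $\phi(P)$ is covered by one of them.
\end{definition}

By \eqref{e:sca}, $f_P(N)=O(\log N)$. We show that each of these functions governs $\tau$ for some dag.

\begin{theorem}\label{t:universal}
For every pattern $P$ there are a dag $H$ and a nonempty open interval $I$ with the following property. For every $a^*\in I$ there is $c>0$ such that almost surely $G\sim\G(n,n^{-1/a^*})$ satisfies
$$
f_P(\lfloor n^c\rfloor)\le\tau(H,G)\le f_P(n)\;.
$$
\end{theorem}

\begin{proof}
We use scarce dense subgraphs of $G$ as the elements of $[N]$, and vertices attached to them as tuples. Put
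$$
g=|V(P)|,\qquad q=2g,\qquad k=q(2r+1)+1,\qquad\theta_0=\frac2{k-1},\qquad\beta=\frac1{2r+1}\;,
$$
so that $q\theta_0=2\beta$. Fix disjoint $q$-subsets $S_1,\ldots,S_r$ of $V(T_k)$, and write $S_i(Q)$ for the image of $S_i$ in a copy $Q$ of $T_k$. To form $H$, take disjoint copies of $P$ and of $\ell$ transitive tournaments $Q_1,\ldots,Q_\ell$ of order $k$. For each $v=(v_1,\ldots,v_r)\in V(P)$ and each $i\in[r]$, add all edges from $S_i(Q_{v_i})$ to $v$. The result is a dag.

Call a copy of $T_k$ a {\em core}. The quantity $|V(F)|-\theta_0|E(F)|$ vanishes when $F$ is a core and is positive when $F$ is a nonempty proper subgraph of a core. It is therefore negative for each of the following finitely many digraphs $F$:
\begin{enumerate}
\item[(a)] the union of two distinct cores with a common vertex;
\item[(b)] two disjoint cores and an edge between them;
\item[(c)] at most $r+1$ disjoint cores, one further vertex, and $(r+1)q$ edges from the cores to that vertex.
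\end{enumerate}
For (c), the value is $1-2(r+1)\beta=-\beta$. Choose $0<\theta_1<\theta_0$ so that $|V(F)|-\theta_1|E(F)|<0$ for all these $F$, and let $I=(1/\theta_0,1/\theta_1)$. Fix $a^*\in I$, and put $\theta=1/a^*$ and $p=n^{-\theta}$. Almost surely $G$ contains none of (a), (b), (c).

\medskip
\noindent{\em Upper bound.} Number the cores of $G$; there are at most $n$, as they are disjoint. Say that a vertex outside all cores has {\em label} $(j_1,\ldots,j_r)$ if, for each $i$, it receives an edge from every vertex of the set $S_i$ of core number $j_i$. Since (c) is absent, no vertex has two labels.

Take $f_P(n)$ permutations of $[n]^r$ as in the definition of $f_P$. Turn each into a permutation of $V(G)$ as follows. First list the cores, each in its transitive order. Next list the labeled vertices in the order of their labels, breaking ties arbitrarily. Then list the remaining vertices.

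In any $H$-copy, $Q_1,\ldots,Q_\ell$ are mapped to distinct cores, whose numbers define an injection $\phi$. The image of $v\in V(P)$ receives an edge from a core that does not contain it, so it lies in no core by the absence of (a) and (b). It therefore has label $\phi(v)$. The permutation obtained from one that covers $\phi(P)$ covers the $H$-copy.

\medskip
\noindent{\em Lower bound.} Put
$$
\gamma=k-\theta\binom k2>0,\qquad c=\min\left\{\frac\gamma2,\frac\beta{8\ell}\right\},\qquad N=\lfloor n^c\rfloor,\qquad M=\lceil n^\beta\rceil\;.
$$
Split $[n]$ into two nearly equal parts $W,W'$ and expose $G[W]$. By the second moment method it almost surely contains $\Theta(n^\gamma)$ cores, which are disjoint. Select $N$ of them, $C_1,\ldots,C_N$.

Next expose the edges from $W$ to $W'$. For $T=(j_1,\ldots,j_r)\in[N]^r$, the number of vertices of $W'$ receiving edges from all of $\bigcup_iS_i(C_{j_i})$ is binomial with mean $\Theta(n^{1-rq\theta})$, and $1-rq\theta>1-2r\beta=\beta$. By Chernoff's bound, almost surely we can choose a set $B_T$ of $M$ such vertices for every $T$. These sets are pairwise disjoint, as (c) is absent. Fix them, and note that $G[W']$ is still unexposed.

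Let $t=f_P(N)-1=O(\log n)$ and $\varepsilon=N^{-\ell}\ge n^{-\beta/8}$. Given an injection $\phi:[\ell]\to[N]$ and $t$ permutations of $\bigcup_{v\in V(P)}B_{\phi(v)}$, let $\T$ consist of those $(z_v)\in\prod_vB_{\phi(v)}$ for which none of the $t$ permutations covers all the pairs $(z_u,z_v)$ with $(u,v)\in E(P)$. The number of families $\T$ arising in this way is at most
$$
N^\ell\big((gM)!\big)^t=\exp\big(O(M\log^2n)\big)\;.
$$
Since $a(P)\le g/2$, we have $p^{a(P)}\ge n^{-\beta/2}$, and hence $\varepsilon^2M^2p^{a(P)}\ge Mn^{\beta/4}$. By Lemma \ref{l:janson} and the union bound, almost surely each of these families with $|\T|\ge\varepsilon M^g$ has a member that spans $P$.

Assume this, and consider any $t$ permutations of $[n]$. Choose $z_T\in B_T$ uniformly and independently for all $T\in[N]^r$. The orders of the chosen vertices define $t<f_P(N)$ permutations of $[N]^r$, which must leave some $\phi(P)$ uncovered. There are at most $N^\ell$ injections, so for one fixed $\phi$ this happens with probability at least $\varepsilon$. The corresponding family has $|\T|\ge\varepsilon M^g$, so one of its members spans $P$. Together with $C_{\phi(1)},\ldots,C_{\phi(\ell)}$, it forms an $H$-copy that none of the $t$ permutations covers.
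\end{proof}

It remains to find patterns with the required growth. The first family is based on the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{l:shift}
Let $r\ge2$, and let $P$ be the directed path
$$
(1,\ldots,r)\to(r+2,\ldots,r+2)\to(2,\ldots,r+1)\;.
$$
Then $f_P(N)=\Theta(\log^{(r)}N)$.
\end{lemma}

\begin{proof}
Consider the graph on the $r$-tuples of distinct elements of $[N]$ that joins $(x_1,\ldots,x_r)$ to $(x_2,\ldots,x_{r+1})$ whenever $x_1,\ldots,x_{r+1}$ are distinct. Let $\chi_r(N)$ be its chromatic number, so that $\chi_1(N)=N$. We recall the standard proof that $\chi_r(N)=\Theta(\log^{(r-1)}N)$.

Given a proper coloring of the $r$-tuples by binary strings, color an $(r+1)$-tuple by the first position where the colors of its prefix and suffix differ, together with the bit of the prefix in that position. This is proper, so $\chi_{r+1}\le2\lceil\log\chi_r\rceil$. Conversely, given a proper $K$-coloring of the increasing $(r+1)$-tuples, color each increasing $r$-tuple by the set of colors of its increasing extensions to the right. This is a proper $2^K$-coloring, and iterating gives $\chi_r(N)\ge\log^{(r-1)}N$.

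Now fix a proper coloring by strings of length $\lceil\log\chi_r(N)\rceil$. For each position and each bit, list first the tuples whose color has that bit in that position, then the constant tuples, and then all others. These $2\lceil\log\chi_r(N)\rceil$ permutations cover every $\phi(P)$.

In the other direction, given $t$ permutations that cover every $\phi(P)$, color each tuple of distinct elements of $[N-1]$ by the set of permutations in which it precedes $(N,\ldots,N)$. This coloring is proper, so $2^t\ge\chi_r(N-1)$.
\end{proof}

The second pattern encodes a four-point configuration from \cite{GMT}. The coloring by first differing digits in its proof goes back to Mubayi \cite{mubayi}.

\begin{lemma}\label{l:sqrt}
Let $P$ consist of the three edges
$$
(1,1)\to(3,4),\qquad(1,2)\to(4,4),\qquad(3,3)\to(2,2)\;.
$$
Then $f_P(N)=\Theta(\sqrt{\log N})$.
\end{lemma}

\begin{proof}
Write $xy$ for the pair $(x,y)$. For all distinct $x,x',y,y'\in[N]$ we need a permutation in which
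\begin{equation}\label{e:three}
xx<yy',\qquad xx'<y'y',\qquad yy<x'x'\;.
\end{equation}

For the upper bound, let $k=\lceil\sqrt{\log N}\,\rceil$ and write the elements of $[N]$ as strings of $k$ digits from $[2^k]$. For $x\ne x'$, color $xx'$ by $(i,x_i,x'_i)$, where $i$ is the first position at which $x$ and $x'$ differ. Encode the colors by $O(k)$ bits.

For each position in this encoding and each bit, take two permutations. Both list first the off-diagonal pairs whose color has that bit in that position, then the diagonal pairs, and then the rest. The diagonal pairs increase in one of them and decrease in the other. If $xx'$ and $yy'$ have different colors, one of these permutations satisfies \eqref{e:three}.

In addition, for each $i\in[k]$, take two permutations that sort all pairs $zz'$ by $z_i+z'_i$, one increasingly and one decreasingly. If $xx'$ and $yy'$ both have color $(i,\alpha,\alpha')$, then the three comparisons in \eqref{e:three} are between $2\alpha$ and $\alpha+\alpha'$, between $\alpha+\alpha'$ and $2\alpha'$, and between $2\alpha$ and $2\alpha'$. So one of these two permutations satisfies \eqref{e:three}. We have used $O(k)$ permutations in total.

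For the lower bound, suppose that $t$ permutations suffice. They order $[N]$ through the diagonal pairs. For $x\ne x'$, color $xx'$ by the set of permutations in which it precedes $xx$. Let $A,B\subseteq[N]$ be separated, and take distinct $x,x'\in A$ and distinct $y,y'\in B$. In a permutation satisfying \eqref{e:three}, the set $B$ precedes $A$, and so
$$
xx'<y'y'<xx\qquad\text{and}\qquad yy<xx<yy'\;.
$$
Thus no color occurs both inside $A$ and inside $B$.

By Lemma \ref{l:halve}, we can therefore halve the number of colors occurring in a set at the price of dividing its size by $2^{t+1}$. If $N\ge2^{(t+1)^2+1}$, then $t+1$ such steps lead to a set of two elements in which fewer than one color occurs, which is absurd. Hence $(t+1)^2>\log N-1$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:rates}]
Apply Theorem \ref{t:universal} to the pattern of Lemma \ref{l:shift} or Lemma \ref{l:sqrt}. In each case $\psi(n^c)=\Theta(\psi(n))$ for fixed $c>0$. The dag $H$ constructed in the proof is connected for these patterns, and it is not a rooted star since it contains $T_k$.
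\end{proof}

\section{Concluding remarks and open problems}\label{s:final}

We first show that Theorem \ref{t:range}(iii) does not extend to all totally balanced dags. Take a $4$-cycle with sources $u,u'$ and sinks $s,s'$. Form $B$ by adding a directed path with four edges from $u$ to $u'$, and form $Z$ from $B$ by adding another such path from $u'$ to $u$. Let $H$ consist of two copies of $B$ sharing only $s$, and let $Z_k$ consist of $k$ copies of $Z$ sharing only $s$. Then $H$ is totally balanced and $a(H)=a(Z_k)=4/3$. In particular $\rho(Z_k)<4/3$, so for $p=n^{-3/4}$, where $d=1$, each fixed $Z_k$ is almost surely present.

For $i\ne j$, some $H$-copy in $Z_k$ contains both the path from $u_i$ to $u_i'$ and the path from $u_j'$ to $u_j$. Hence, in any covering family, the sets of permutations in which $u_i$ precedes $u_i'$ are distinct for $i=1,\ldots,k$. So $\tau(H,Z_k)\ge\log k$, and $\tau(H,G)$ is unbounded although $d=1$.

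Next, Problem 5.3 of \cite{yuster} asks whether, for $a^*>2$, any $c\log n$ permutations leave a $T_4$-copy of which each covers at most three edges. A negative answer follows from \cite{GMT}, where it is proved that some $O(\sqrt{\log n})$ permutations induce at least eight different orders on every $4$-set. Only six orders of $T_4$ cover exactly three edges. After adding the reverse permutations, every $T_4$-copy therefore has at least four edges covered by one of them. We do not know whether $\hat s(H)$ is always optimal.

\begin{problem}
Is it true for every dag $H$ that some $o(\log n)$ permutations suffice to cover, in each $H$-copy of $D_n$, at least $\hat s(H)$ edges with a single permutation?
\end{problem}

Theorem \ref{t:one} locates the threshold for one permutation for every dag, and Theorem \ref{t:range} locates the thresholds for bounded and for logarithmic growth for totally balanced dags. We have not determined the latter two thresholds in general. Theorem \ref{t:rates} shows that they can differ, and by Theorem \ref{t:universal} a full description would have to decide which of the functions $f_P$ are bounded and which are logarithmic.

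\begin{problem}
For an arbitrary dag $H$, determine the exponents at which $\tau(H,G)$ becomes unbounded and at which it becomes logarithmic. Is $b(H)$ always rational?
\end{problem}

\end{document}
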